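# Fundamental loops and the classification of multiply connected Fatou components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sixsmith proved that if a multiply connected Fatou component of a transcendental entire function $f$ surrounds the origin and is far enough from it, then its inner and outer boundaries are fundamental loops of the fast escaping set. We prove an exact form of this theorem. We define a closed set $\Lambda(f)$ of radii, using only the maximum modulus and the solutions of $f=0$ and $f=1$. A fundamental loop lies in the Julia set precisely when its radius is in $\Lambda(f)$, and the complementary intervals classify the multiply connected Fatou components. We replace the distance hypothesis by a necessary and sufficient condition, and determine which sets $\Lambda(f)$ occur. We also characterise fundamental loops topologically, and construct a multiply connected Fatou component whose outer boundary is not locally connected.

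## 1. Introduction

Let $f$ be a transcendental entire function, with Fatou set $F(f)$ and Julia set $J(f)$; see [4] for background. Put $M(r)=\max_{|z|=r}|f(z)|$, and write $M^n$ for the $n$th iterate of $M$ and $M^{-n}$ for its inverse. Set
$$R_f=\inf\{R>0: M(r)>r \text{ for all } r\ge R\}.$$
For $R>R_f$ we have $M^n(R)\to\infty$, and we consider the closed set
$$A_R=A_R(f)=\{z:|f^n(z)|\ge M^n(R)\text{ for } n\ge0\}.$$
The *fast escaping set*, which goes back to [5], consists of the points that have an iterate in $A_R$.

Following Rippon and Stallard [10], we call $A_R$ a *spider's web* if it is connected and contains the boundaries of an increasing sequence of bounded simply connected domains exhausting $\mathbb C$. This happens whenever $f$ has a multiply connected Fatou component. Let $H_R$ be the component of $\mathbb C\setminus A_R$ containing $0$. When $A_R$ is a spider's web, $H_R$ is called a *fundamental hole* and $L_R=\partial H_R$ a *fundamental loop*.

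A bounded domain $U$ *surrounds* a point if that point lies in a bounded component of $\mathbb C\setminus U$. We write $\partial_{\rm out}U$ for the boundary of the unbounded component of $\mathbb C\setminus U$, and $\partial_{\rm int}U$ for the boundary of the component of $\mathbb C\setminus\overline U$ containing $0$. Our starting point is [12, Theorem 1.1].

**Theorem A** (Sixsmith). *There is $R'=R'(f)$ with the following property. For each multiply connected Fatou component $U$ that surrounds $0$ and has $\operatorname{dist}(0,U)>R'$, there are $R_1<R_2$ such that $\partial_{\rm int}U=L_{R_1}$ and $\partial_{\rm out}U=L_{R_2}$. Also, $L_R$ meets $U$ exactly when $R_1<R<R_2$, and then $L_R\subset U$.*

Sixsmith deduced that each fundamental loop lies either in $F(f)$ or in $J(f)$, and showed that the distance hypothesis is not needed when $f(0)=0$. His main tool was the rate of escape
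$$R_A(z)=\max\{R>R_f:z\in A_R\}.$$
We put $R_A(z)=R_f$ if there is no such $R$.

Theorem A begins with a known Fatou component, and describes $R_1$ and $R_2$ through the dynamics in that component. We show that these numbers, for all components at once, can be read off from the value distribution of $f$. Define
$$\Lambda=\Lambda(f)=\Big\{R>R_f:\ R=\lim_{k\to\infty}M^{-n_k}(|z_k|)\ \text{ for some } n_k\to\infty \text{ and } z_k\in f^{-1}(\{0,1\})\Big\}.$$
This is a non-empty closed subset of $(R_f,\infty)$ which is invariant under $M$. We call a component $(R_1,R_2)$ of $(R_f,\infty)\setminus\Lambda$ a *gap*, and say that it is *regular* if $R_1>R_f$. At most one gap fails to be regular.

**Theorem 1.1.** *Suppose that $f$ is a transcendental entire function.*

*(a) If $A_R$ is a spider's web and $R\in\Lambda$, then $L_R\subset J(f)$.*

*Suppose next that $I=(R_1,R_2)$ is a gap. Then $A_R$ is a spider's web, and there is a multiply connected Fatou component $U_I$ such that*

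*(b) $L_R\subset U_I$ for $R\in I$, and $L_R\cap U_I=\emptyset$ for $R\notin I$;*

*(c) $\partial_{\rm out}U_I=L_{R_2}$;*

*(d) if $I$ is regular, then $\partial_{\rm int}U_I=L_{R_1}$ and $U_I=\{z\in H_{R_2}:R_A(z)>R_1\}$.*

The next result gives the exact hypothesis for Theorem A.

**Theorem 1.2.** *Suppose that $U$ is a multiply connected Fatou component of a transcendental entire function $f$.*

*(a) $U$ meets a fundamental loop if and only if $U$ contains or surrounds $0$ and meets $A_R$ for some $R>R_f$. In this case $U=U_I$ for a gap $I$.*

*(b) The conclusions of Theorem A hold for $U$ if and only if $U$ surrounds $0$ and $U\subset A_R$ for some $R>R_f$. In this case $(R_1,R_2)$ is a regular gap.*

*(c) The conditions involving $A_R$ hold automatically if $M(r)\le r$ for some $r\ge0$. They cannot be omitted in general: some conjugate of $f$ by a translation has a multiply connected Fatou component which surrounds $0$ and meets no fundamental loop.*

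Two Fatou components $U,V$ belong to the same *grand orbit* if $f^m(U)=f^n(V)$ for some $m,n\ge0$.

**Corollary 1.3.** *For any $R\in\Lambda$, the grand orbits of multiply connected Fatou components correspond bijectively to the gaps in $[R,M(R)]$. In particular, $f$ has a multiply connected Fatou component if and only if $\Lambda\ne(R_f,\infty)$.*

The closest earlier results are those of Bergweiler, Rippon and Stallard [6], who found large annuli in multiply connected Fatou components, and of Rippon and Stallard [11, Sections 2–4]. The latter paper shows that a lower bound for $|f|$ on a chain of annuli linked by $M$ forces such a component to exist. The last sentence of Corollary 1.3 is close to these results, and we use their method of trapping annuli. What is added here is the exact correspondence between gaps and components.

We do not use Theorem A. In its place we use a result that applies to all spiders' webs. Call a bounded simply connected domain $G$ a *proper disc* if $G$ meets $J(f)$ and $f^n(\partial G)\cap f^n(G)=\emptyset$ for all $n\ge1$. Every fundamental hole is a proper disc, and there are essentially no others.

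**Theorem 1.4.** *Suppose that $G$ is a proper disc for a transcendental entire function $f$. Then $A_R$ is a spider's web, and $f^n(G)$ is a fundamental hole for all large $n$. Moreover, $G$ is itself a fundamental hole if and only if $0\in G$ and $\partial G\subset A_S$ for some $S>R_f$.*

It follows that topological conjugacies preserve all sufficiently large fundamental loops; see Corollary 3.1.

Our last two results show that Theorem 1.1 is sharp. By invariance, $\Lambda$ is determined by its intersection with one interval $[R,M(R)]$, and this intersection is subject only to the obvious restrictions.

**Theorem 1.5.** *Suppose that $E\subset[1,2]$ is closed and non-empty, and contains both or neither of $1$ and $2$. Then there is a transcendental entire function with $R_f<1$, $M(1)=2$ and $\Lambda\cap[1,2]=E$. We can arrange that $\log M(r)/\log r$ tends to infinity as slowly as we please.*

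In particular, the number of grand orbits of multiply connected Fatou components can be any of $0,1,2,\dots,\aleph_0$.

Finally, one might expect distinct fundamental loops to be disjoint, and $R_A$ to equal $R_2$ on $\partial_{\rm out}U_I$. (The inequality $R_A\ge R_2$ is in [12, Lemma 4.4].) Both statements are false.

**Theorem 1.6.** *(a) Suppose that $A_R$ is a spider's web, $R_f<S<T$ and $L_S\cap L_T\neq\emptyset$. Then $[S,T]\subset\Lambda$, and $L_S$ is not locally connected.*

*(b) Given $1<S<T<2$, there is a transcendental entire function with $R_f<1$, $M(1)=2$ and $\Lambda\cap[1,2]=[S,T]$, for which the loops $L_R$, $S\le R\le T$, have a common point. This function has a multiply connected Fatou component $U$ such that $\partial_{\rm out}U$ is not locally connected and meets $\partial_{\rm int}f(U)$.*

Boundary components of multiply connected Fatou components are known to be curves in many cases [3, 7], and to be far from circular in [6, Example 3]. We know of no earlier example in which one is shown not to be locally connected.

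Section 2 collects the known results that we need. Theorem 1.4 is proved in Section 3. In Section 4 we relate $\Lambda$ to $R_A$, and in Section 5 we prove Theorems 1.1 and 1.2 and Corollary 1.3. Section 6 contains the proofs of Theorems 1.5 and 1.6.

## 2. Background material

We write $B(0,r)=\{z:|z|<r\}$ and $A(r,s)=\{z:r<|z|<s\}$, and $\overline A(r,s)$ for the closed annulus.

By Hadamard convexity (see [10, Section 2]), $M(\lambda r)/M(r)\to\infty$ as $r\to\infty$, for each $\lambda>1$, and there is $r_0>1$ such that
$$M(\lambda r)\ge\lambda^2M(r)\quad\text{and}\quad M(r^c)\ge M(r)^c,\qquad\text{for } r\ge r_0,\ \lambda\ge1,\ c\ge1.\tag{2.1}$$
Hence, if $R_f<s<t$, there is $c>1$ such that
$$M^n(t)\ge M^n(s)^c,\qquad\text{for large } n.\tag{2.2}$$
The open sets $\{z:|f^n(z)|<M^n(R)\}$ increase with $n$, and their union is $\mathbb C\setminus A_R$. It follows that
$$z\in A_R\iff f(z)\in A_{M(R)},\tag{2.3}$$
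and so $R_A(f(z))=M(R_A(z))$ whenever $R_A(z)>R_f$. Compactness and the maximum principle also give the following.

**Lemma 2.1.** *If a compact set $C$ is disjoint from $A_R$, then $f^n(C)\subset B(0,M^n(R))$ for large $n$, and $C$ is disjoint from $A_S$ for some $S\in(R_f,R)$. Hence the components of $\mathbb C\setminus A_R$ are simply connected, and $H_R=\bigcup_{R_f<S<R}H_S$.*

The parts of the next lemma are, in order, Theorems 1.1, 1.2(b), 4.4 and 2.3 of [10], and Theorem 1.4 of [10] together with Lemmas 7.1 and 7.2 of that paper.

**Lemma 2.2.** *(a) Every component of $A_R$ is unbounded.*

*(b) A simply connected Fatou component which meets $A_R$ is contained in $A_R$.*

*(c) If $U$ is a multiply connected Fatou component, then $f^N(U)\subset A_R$ for some $N$ and some $R>R_f$.*

*(d) $\operatorname{dist}(0,A_R)\le2R$ for large $R$.*

*(e) $A_R$ is a spider's web if and only if $H_R$ is bounded, and this holds for all $R>R_f$ if it holds for one. In that case $f(H_R)=H_{M(R)}$ and $f(L_R)=L_{M(R)}$.*

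For a spider's web, $L_R$ is connected and $\operatorname{dist}(0,L_R)=\operatorname{dist}(0,A_R)$. Also $H_R$ meets $J(f)$, because $f^n(H_R)\supset B(0,M^n(R))$. Directly from the definitions,
$$\overline{H_S}\cap A_T\subset L_R,\qquad\text{for } R_f<S\le R\le T.\tag{2.4}$$

Part (a) below is due to Baker [2, Theorem 3.1], and part (b) is from [6, Theorems 1.1 and 1.2].

**Lemma 2.3.** *Suppose that $U$ is a multiply connected Fatou component of $f$.*

*(a) All Fatou components of $f$ are bounded. Each $U_n=f^n(U)$ is a multiply connected Fatou component, $U_n$ surrounds $0$ for large $n$, and $\operatorname{dist}(0,U_n)\to\infty$.*

*(b) Let $z\in U$ and $\rho_n=|f^n(z)|$. Then $h(w)=\lim_{n\to\infty}\log|f^n(w)|/\log\rho_n$ is a non-constant harmonic function in $U$. There is $\alpha\in(0,1)$ such that $A(\rho_n^{1-\alpha},\rho_n^{1+\alpha})\subset U_n$ for large $n$.*

In this situation $f$ maps each Fatou component properly onto another. A proper image of a simply connected domain is simply connected, so a component is multiply connected if and only if its image is.

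Finally, $f$ has at most one point with a finite backward orbit, called the *exceptional point*. We use the blowing-up property; see [9, Lemma 2.1].

**Lemma 2.4.** *If an open set $\Delta$ meets $J(f)$, and a compact set $C$ does not contain the exceptional point, then $C\subset f^n(\Delta)$ for large $n$.*

## 3. Domains on which every iterate is proper

In this section we prove Theorem 1.4. The comparison of iterated domains with the discs $B(0,M^n(R))$ is in the spirit of [10, Lemma 2.4]. The use of Vitali's theorem replaces the Blaschke product argument of [12, Section 3].

*Proof of Theorem 1.4.* Put $G_n=f^n(G)$ and $r_n=\operatorname{dist}(0,\partial G_n)$. Since $f^n$ is open, the hypothesis gives $\partial G_n=f^n(\partial G)$. Thus $f^n:G\to G_n$ is proper, and $G_n$ is a bounded simply connected domain. Also $f(\partial G_n)=\partial G_{n+1}$, so
$$r_{n+1}\le M(r_n).\tag{3.1}$$
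By Lemma 2.4, any circle avoiding the exceptional point lies in $G_n$ for large $n$, and then so does its interior. Hence $r_n\to\infty$, and $B(0,r_n)\subset G_n$ for large $n$.

The complement of $G_n/r_n$ is connected and unbounded, and contains a point of modulus $1$. It therefore also contains a point of modulus $2$. By Montel's theorem we have the following.

$(\ast)$ *If $g_n$ maps a fixed domain analytically into $G_n/r_n$, for all large $n$, and $(g_n)$ is bounded at one point, then $(g_n)$ is locally uniformly bounded.*

Apply this to $g_{n+1}(\zeta)=f(r_n\zeta)/r_{n+1}$ on the unit disc. We obtain $M(3r_n/4)=O(r_{n+1})$, and hence
$$M(r_n/2)=o(r_{n+1}),\qquad\text{as } n\to\infty.\tag{3.2}$$
Choose $N$ such that, for $n\ge N$, we have $0\in G_n$, $r_n/2>R_f$ and $M(r_n/2)\le r_{n+1}/2$. By this and (3.1), the intervals $[M^{-k}(r_{N+k}/2),M^{-k}(r_{N+k})]$, $k\ge0$, are defined and nested. So there is $R>R_f$ with
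$$r_{N+k}/2\le M^k(R)\le r_{N+k},\qquad\text{for } k\ge0.\tag{3.3}$$
The second inequality shows that $\partial G_N\subset A_R$.

For $|z|<r_N/2$ and $k\geq1$ we have
$$|f^k(z)|\le M^k(r_N/2)\le M(r_{N+k-1}/2)=o(r_{N+k}),$$
by (3.2). By $(\ast)$ and Vitali's theorem, $f^k/r_{N+k}\to0$ throughout $G_N$. The first inequality in (3.3) now shows that $G_N\cap A_R=\emptyset$. Hence $G_N=H_R$. By Lemma 2.2(e), $A_R$ is a spider's web and $G_{N+k}=H_{M^k(R)}$ for $k\ge0$.

Now suppose that $0\in G$ and $\partial G\subset A_S$. Then $r_n\ge M^n(S)$ for all $n$, so $2M^k(R)\ge M^k(M^N(S))$ for all $k$. By (2.2), $R\ge M^N(S)$, and so $R=M^N(S')$ for some $S'\ge S$. By (2.3), $G\cap A_{S'}=\emptyset$ and $\partial G\subset A_{S'}$. Thus $G=H_{S'}$. The converse is clear. ∎

**Corollary 3.1.** *Suppose that $f$ and $g=\varphi\circ f\circ\varphi^{-1}$ are transcendental entire functions, where $\varphi$ is a homeomorphism of $\mathbb C$, and that $A_R(f)$ is a spider's web. Then $\varphi(L_R)$ is a fundamental loop of $g$ for all large $R$.*

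*Proof.* Each $\varphi(H_R)$ is a proper disc for $g$, and $g^n(\varphi(H_R))=\varphi(H_{M^n(R)})$. So $\varphi(H_{R_0})$ is a fundamental hole of $g$ for some $R_0$; let $S$ be its radius. If $R\ge R_0$ and $G=\varphi(H_R)$, then $g^n(G)$ contains $B(0,M^n(S,g))$ for all $n\ge0$. Hence $0\in G$ and $\partial G\subset A_S(g)$, and Theorem 1.4 applies. ∎

## 4. The set $\Lambda$ and the function $R_A$

The aim of this section is to show that a point with $R_A(z)>R_f$ lies in a multiply connected Fatou component exactly when $R_A(z)\notin\Lambda$.

By definition, a number $R>R_f$ lies outside $\Lambda$ if and only if there are $S,T$, with $R_f<S<R<T$, such that
$$f\text{ omits } 0\text{ and } 1\text{ in } A(M^n(S),M^n(T)),\qquad\text{for large } n.\tag{4.1}$$
Thus $\Lambda$ is closed in $(R_f,\infty)$. It is also clear that $R\in\Lambda$ if and only if $M(R)\in\Lambda$.

By Picard's theorem there are $z_k\to\infty$ with $f(z_k)\in\{0,1\}$. Given $R>R_f$, we can choose $n_k$ so that $M^{-n_k}(|z_k|)\in[R,M(R)]$ for large $k$. Hence $\Lambda\ne\emptyset$. It follows that each gap is bounded and has its right endpoint in $\Lambda$.

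The first lemma is a variant of [6, Theorem 3.1].

**Lemma 4.1.** *For each $\varepsilon\in(0,1)$ there is $K>1$ with the following property. If $r$ is sufficiently large and $f$ omits $0$ and $1$ in $A(r^{1-\varepsilon},r^{1+\varepsilon})$, then*
$$|f(z)|\ge KM(r/K),\qquad\text{for } |z|=r.$$

*Proof.* There are $c_0>0$ and $\rho>e$ such that the hyperbolic density of $\mathbb C\setminus\{0,1\}$ is at least $c_0/(|w|\log|w|)$ for $|w|\ge\rho$; see [8, Theorem 9.14]. The circle $|z|=r$ has hyperbolic length $\pi^2/(\varepsilon\log r)$ in the annulus. Its image has at most this length in $\mathbb C\setminus\{0,1\}$.

Let $m$ be the larger of $\rho$ and $\min_{|z|=r}|f(z)|$. For large $r$ we obtain
$$\log\frac{\log M(r)}{\log m}\le\delta,\qquad\text{where }\ \delta=\frac C{\log r},\quad C=\frac{\pi^2}{c_0\varepsilon}.$$
Thus $m\ge M(r)^{1-\delta}$, which exceeds $\rho$ for large $r$. So $m$ is the minimum of $|f|$ on the circle. With $K=e^{2C}$, we deduce from (2.1) that
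$$m\ge M(r^{1-\delta})=M(e^Cr/K)\ge KM(r/K).\qquad∎$$

**Lemma 4.2.** *Suppose that $R<s<t$ all lie in one gap. Then, for large $n$, the annulus $\overline A(M^n(s),M^n(t))$ is contained in $A_{M^n(R)}$ and in a multiply connected Fatou component.*

*Proof.* Take $t'>t$ in the gap. Since $[R,t']$ is compact, (4.1) holds for some $S<R$ and $T>t'$. By (2.2), there is $\varepsilon\in(0,1)$ such that, for large $n$,
$$A(r^{1-\varepsilon},r^{1+\varepsilon})\subset A(M^n(S),M^n(T)),\qquad\text{whenever } M^n(R)\le r\le M^n(t').$$
Let $K$ be given by Lemma 4.1, and put $X_n=\overline A(KM^n(R),M^n(t'))$. That lemma shows that $f(X_n)\subset X_{n+1}$ for large $n$. Hence $X_n\subset A_{M^n(R)}$, and the interior of $X_n$ lies in $F(f)$, by Montel's theorem.

For large $n$, this interior contains $\overline A(M^n(s),M^n(t))$, by (2.2), and surrounds a point of $J(f)$. ∎

**Remark.** Both proofs work with any two distinct values in place of $0$ and $1$, and show that $f$ is uniformly large on the annuli. So $\Lambda$ does not depend on the pair of values used. The function $e^z$ shows that one value is not enough.

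**Lemma 4.3.** *(a) If $R$ lies in a gap, then $A_R$ is a spider's web and $R_A=R$ on $L_R$. Hence $\overline{H_R}\subset H_t$ for all $t>R$.*

*(b) If $R_A(z)$ lies in a gap, then $z$ lies in a multiply connected Fatou component and $R_A$ is continuous at $z$.*

*(c) If $z$ lies in a multiply connected Fatou component and $R_A(z)>R_f$, then $R_A(z)$ lies in a gap.*

*Proof.* (a) Take $s>R$ in the gap. By Lemma 4.2, the circle $|z|=M^n(s)$ lies in $A_{M^n(R)}$ for large $n$, so $H_{M^n(R)}\subset B(0,M^n(s))$. By Lemma 2.2(e), $A_R$ is a spider's web and $|f^n|\le M^n(s)$ on $L_R$. Thus $R\le R_A\le s$ on $L_R$. Now let $s\to R$.

(b) Take $R<s<R_A(z)<t$ in the gap. For large $n$ we have $M^n(s)<|f^n(z)|<M^n(t)$. By Lemma 4.2, $f^n(z)$ lies in a multiply connected Fatou component, and hence so does $z$. The same lemma and (2.3) show that a neighbourhood of $z$ lies in $A_R\setminus A_t$. Since $R$ and $t$ can be arbitrarily close to $R_A(z)$, continuity follows.

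(c) Let $U$ be the component containing $z$, and use the notation of Lemma 2.3. Since $h$ is harmonic and non-constant, and $h(z)=1$, there are $w,w'\in U$ with
$$1-\alpha/2<h(w)<1<h(w')<1+\alpha/2.$$
For large $n$, the function $f$ omits $0$ and $1$ in $U_n$, and so in $A(\rho_n^{1-\alpha},\rho_n^{1+\alpha})$. We can therefore apply Lemma 4.1, with $\varepsilon=\alpha/3$, on the circles through $f^n(z)$ and $f^n(w')$. By induction, for all large $N$,
$$|f^{N+k}(v)|\ge KM^k(|f^N(v)|/K),\qquad\text{for } k\ge0,\ v\in\{z,w'\}.$$

Put $S=|f^N(w)|$ and $T=|f^N(w')|/K$. If $N$ is large enough, then
$$R_f<S<\rho_N/K\le R_A(f^N(z))\le\rho_N<T$$
and, for $k\ge0$,
$$\rho_{N+k}^{1-\alpha}<|f^{N+k}(w)|\le M^k(S)<M^k(T)\le|f^{N+k}(w')|<\rho_{N+k}^{1+\alpha}.$$
So (4.1) holds. Hence $M^N(R_A(z))=R_A(f^N(z))\notin\Lambda$, and so $R_A(z)\notin\Lambda$. ∎

For a gap $I$ we put $\Omega_I=\{z:R_A(z)\in I\}$. By Lemma 4.3(b), this is an open subset of $F(f)$.

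**Lemma 4.4.** *If $I$ is a regular gap, then $\Omega_I$ is a union of Fatou components.*

*Proof.* Let $I=(R_1,R_2)$, and let $V$ be a Fatou component meeting $\Omega_I$. Then $V$ is multiply connected. Suppose that $z\in V\cap\overline{\Omega_I}$. Since $A_{R_1}$ is closed, $R_A(z)\ge R_1>R_f$. By Lemma 4.3(c) and (b), $R_A(z)\notin\Lambda$ and $R_A$ is continuous at $z$. So $R_A(z)\in[R_1,R_2]\setminus\Lambda=I$. Thus $V\cap\Omega_I$ is open and closed in $V$. ∎

## 5. Proofs of Theorem 1.1, Theorem 1.2 and Corollary 1.3

*Proof of Theorem 1.1.* For part (a), suppose that $z\in L_R$ lies in a Fatou component $V$. Then $V$ meets both $A_R$ and $H_R$, so it is multiply connected, by Lemma 2.2(b). By Lemma 4.3, $R_A(z)\notin\Lambda$ and $R_A$ is continuous at $z$. Since $R_A(z)\ge R$, while $R_A<R$ in $H_R$, we have $R_A(z)=R$. Hence $R\notin\Lambda$.

Now let $I=(R_1,R_2)$ be a gap. By Lemma 4.3(a), $A_R$ is a spider's web. We first construct an open set $W\subset H_{R_2}$ such that

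1. $W$ is a union of multiply connected Fatou components;
2. $L_R\subset W$ for $R\in I$;
3. no component of $W$ has its closure in $H_{R_2}$.

Suppose first that $I$ is regular, and put
$$W=\Omega_I\cap H_{R_2}=\{z\in H_{R_2}:R_A(z)>R_1\}.$$
Property 1 follows from Lemmas 4.3(b) and 4.4, since $\Omega_I$ is disjoint from $A_{R_2}\supset\partial H_{R_2}$. Property 2 follows from Lemma 4.3(a).

For property 3, suppose that $V$ is a component of $W$ with $\overline V\subset H_{R_2}$. Since $\partial V\subset J(f)$ is disjoint from $\Omega_I$, we have $R_A\le R_1$ on $\partial V$. But $V$ meets $A_R$ for some $R>R_1$, and so $\partial V$ meets $A_R$, by Lemma 2.2(a). This is a contradiction.

Suppose next that $I$ is not regular. The interval $M(I)$ lies in a gap $I'$ with right endpoint $M(R_2)$, and $I'$ is regular because $R_2\in\Lambda$. Let $W'$ be the set just constructed for $I'$, and put
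$$W=H_{R_2}\cap f^{-1}(W').$$
The set $f^{-1}(W')$ is a union of multiply connected Fatou components and is disjoint from $A_{R_2}$, so property 1 holds. Property 2 follows from $f(L_R)=L_{M(R)}$ and Lemma 4.3(a). If a component $V$ of $W$ had its closure in $H_{R_2}$, then the component $f(V)$ of $W'$ would have its closure in $H_{M(R_2)}$. So property 3 also holds.

In both cases $W$ is connected. Indeed, let $V$ be a component of $W$. By Lemma 2.1, $V$ meets $H_t$ for all $t\in I$ close to $R_2$. It is not contained in $H_t$, by property 3 and the inclusion $\overline{H_t}\subset H_{R_2}$. So $V$ meets the connected set $L_t\subset W$, and hence contains it. Any two components of $W$ therefore coincide. We set $U_I=W$.

To prove (b), it remains to consider $R\notin I$. If $R\ge R_2$, then $L_R\subset A_{R_2}$, which is disjoint from $U_I$. If $R_f<R\le R_1$, then $I$ is regular, and the open set $U_I\subset A_{R_1}$ is disjoint from $\overline{H_{R_1}}\supset L_R$.

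To prove (c), let $Y$ be the unbounded component of $\mathbb C\setminus U_I$. It contains the connected set $\mathbb C\setminus H_{R_2}$. For $t\in I$ it is disjoint from $L_t$, and so from $H_t$. By Lemma 2.1,
$$Y=\mathbb C\setminus H_{R_2},\tag{5.1}$$
which gives (c).

To prove (d), let $G$ be the component of $\mathbb C\setminus\overline{U_I}$ containing $0$. Since $\overline{U_I}\subset A_{R_1}$, and $L_t\subset U_I$ for $t\in I$, we have $H_{R_1}\subset G\subset H_{R_2}$. In particular, $G$ is bounded and meets $J(f)$. It is simply connected because $\overline{U_I}$ is connected.

By the definition of $W$, we have $R_A\le R_1$ in $G$. So, by (2.3), $R_A\le M^n(R_1)$ in $f^n(G)$, whereas $R_A>M^n(R_1)$ in $f^n(U_I)$. The open set $f^n(G)$ is therefore disjoint from $\overline{f^n(U_I)}$, which contains $f^n(\partial G)$. Thus $G$ is a proper disc.

Since $0\in G$ and $\partial G\subset A_{R_1}$, Theorem 1.4 gives $G=H_R$ for some $R$. If $R>R_1$, choose $t\in I$ with $t<R$. Then $L_t\subset G$, by Lemma 4.3(a), which is impossible because $L_t\subset U_I$. So $G\subset H_{R_1}$, and hence $G=H_{R_1}$. ∎

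*Proof of Theorem 1.2.* (a) If $U$ meets $L_R$, then $R$ lies in a gap $I$ and $U=U_I$, by Theorem 1.1. So $U$ meets $A_R$, and it contains or surrounds $0$, by (5.1).

Conversely, suppose that $U$ contains or surrounds $0$, and that $R_A(z)>R_f$ for some $z\in U$. By Lemma 4.3(c), $R_A(z)$ lies in a gap $I=(R_1,R_2)$. By Lemma 4.4, $U\subset\Omega_I$ if $I$ is regular, and $f(U)\subset\Omega_{I'}$ otherwise, where $I'$ is as above.

In either case $U$ lies in a component of $\mathbb C\setminus A_{R_2}$. This component is simply connected, so it contains $0$ and equals $H_{R_2}$. It follows from the definition of $W$ that $U\subset W=U_I$. Hence $U=U_I$.

(b) If the conclusions of Theorem A hold, then $U=U_I$ by part (a). Theorem 1.1(b) shows that $I=(R_1,R_2)$, and $I$ is regular because $L_{R_1}$ is defined. So $U\subset A_{R_1}$, and $U$ surrounds $0$.

Conversely, suppose that $U$ surrounds $0$ and $U\subset A_R$. Then $U=U_I$ for a gap $I$. For each $t\in I$ we have $R_A=t$ on $L_t\subset U$, so $t\ge R$. Thus $I$ is regular, and Theorem 1.1 applies.

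(c) If $M(r)\le r$ for some $r\ge0$, then $M(R_f)=R_f$, so $M$ maps $(R_f,\infty)$ onto itself. By Lemma 2.2(c) and (2.3), $U\subset A_{M^{-N}(R)}$ for some $N$ and $R>R_f$.

For the last statement, note that there is a gap $I=(R_1,R_2)$, by Lemmas 2.2(c) and 4.3(c). By Picard's theorem there is $w\notin H_{R_2}$ with $f(w)\in U_I$. The Fatou component $V$ containing $w$ is multiply connected, and $f(V)=U_I\subset H_{R_2}$. Since $f(A_{R_2})\subset A_{R_2}$, the set $V$ lies in a component $H\neq H_{R_2}$ of $\mathbb C\setminus A_{R_2}$.

Choose a point $p$ surrounded by $V$. Then $p\in H$, so $f(V)$ neither contains nor surrounds $p$. Now conjugate by a translation so that $p$ becomes the origin. If $V$ met a fundamental loop of the new function, then its image would meet one too, and so would contain or surround $p$, by part (a). This is a contradiction. ∎

**Remark.** Theorem A follows, with the explicit constant $R'=\operatorname{dist}(0,A_S)$ for any $S>R_f$. Indeed, if $U$ surrounds $0$ and $\operatorname{dist}(0,U)>R'$, then $U$ meets $A_S$, by Lemma 2.2(a). So $U=U_I$ with $R_2>S$. Since $\operatorname{dist}(0,L_S)=R'$, we have $S\notin I$, and hence $R_1\ge S>R_f$.

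*Proof of Corollary 1.3.* If $I$ is a regular gap, then so is $M(I)$, and $f(U_I)=U_{M(I)}$ by Theorem 1.1(b). Distinct gaps give distinct components. By Lemmas 2.2(c) and 2.3(a) and Theorem 1.2(b), every multiply connected Fatou component has an iterate of the form $U_I$ with $I$ regular. So grand orbits of such components correspond to grand orbits of regular gaps under $M$. Each of these contains exactly one gap in $[R,M(R)]$. ∎

## 6. Intersecting loops, and functions with prescribed $\Lambda$

*Proof of Theorem 1.6(a).* Let $z\in L_S\cap L_T$. By (2.4), $z\in L_R$ for all $R\in[S,T]$. If $[S,T]$ met a gap, then Lemma 4.3(a) would give $R_A(z)=R$ for a whole interval of values of $R$. So $[S,T]\subset\Lambda$.

Take a non-exceptional point $w\in H_S$. For $n\ge0$, let $\phi_n$ be a Riemann map from the unit disc onto $H_{M^n(S)}$ with $\phi_n(0)=w$. Then $B_n=\phi_n^{-1}\circ f^n\circ\phi_0$ is a finite Blaschke product.

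Fix a closed disc $Q\subset H_S$ whose interior meets $J(f)$, and choose $\rho<1$ with $\phi_0^{-1}(Q)\subset B(0,\rho)$. Since $J(f)$ is perfect, $Q$ contains arbitrarily many disjoint open discs meeting $J(f)$. By Lemma 2.4, the number $\nu_n$ of solutions of $f^n=w$ in $Q$ tends to infinity. For $|\zeta|=1$ we have
$$|B_n'(\zeta)|=\sum_{B_n(a)=0}\frac{1-|a|^2}{|\zeta-a|^2}\ge\nu_n\frac{1-\rho}{1+\rho}.$$
So each arc $\gamma$ of the unit circle is mapped onto the whole circle by $B_n$, for large $n$.

Suppose that $L_S$ is locally connected. Then so is $L_{M^n(S)}=f^n(L_S)$, and each $\phi_n$ extends continuously to the closed disc, by Carathéodory's theorem. For large $n$,
$$f^n(\phi_0(\gamma))=L_{M^n(S)}\ni f^n(z).$$
Since $z\in A_T$, it follows from (2.3) that $\phi_0(\gamma)$ meets $A_T$. As $\gamma$ is arbitrary and $A_T$ is closed, we obtain $L_S\subset A_T$. Hence
$$\operatorname{dist}(0,A_{M^n(S)})=\operatorname{dist}(0,L_{M^n(S)})\ge M^n(T),\qquad\text{for all } n.$$
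This contradicts Lemma 2.2(d) and (2.2). ∎

Theorems 1.5 and 1.6(b) come from a single infinite product, of the kind used by Baker [1].

Suppose that we are given numbers $1\le x_k\le y_k\le2$ with $y_k<2x_k$, and positive numbers $\eta_k\to0$. Put $P_0(z)=2z^2$, $b_0=1$ and $n_0=0$. Given $P_{k-1}$, choose an integer $n_k>n_{k-1}$ and set
$$a_k=P_{k-1}^{n_k}(x_k),\quad b_k=P_{k-1}^{n_k}(y_k),\quad m_k=\Big\lceil\frac{b_k}{a_k}\Big\rceil,\quad P_k(z)=P_{k-1}(z)\Big(\frac{z+b_k}{1+b_k}\Big)^{m_k}.$$
Here $P_{k-1}^{n_k}$ denotes an iterate.

The polynomial $p=P_{k-1}$ has non-negative coefficients, is divisible by $z^2$, and satisfies $p(1)=2$. So $p(\lambda r)\ge\lambda^2p(r)$ for $\lambda\ge1$ and $r>0$, and $p(x_k)\ge2x_k>y_k$. Hence $p^n(x_k)\to\infty$ and $p^{n-1}(y_k)/p^n(x_k)\to0$ as $n\to\infty$. We take $n_k$ so large that
$$a_k\ge48b_{k-1},\qquad4p^{n_k-1}(y_k)\le\eta_ka_k,\qquad2^{-n_k}d_k\log d_k\le\eta_k,\tag{6.1}$$
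where $d_k=\deg P_{k-1}$. Since $m_j/b_j\le2/a_j$, we have
$$\sum_{j\ge k}m_j/b_j\le4/a_k.\tag{6.2}$$

Thus $P_k$ converges locally uniformly to a transcendental entire function $f$. It satisfies $M(r)=f(r)$, $M(0)=0$, $M(1)=2$ and $R_f<1$. Also $M(\lambda r)\ge\lambda^2M(r)$ for all $r>0$ and $\lambda\ge1$. So, if $\psi(t)=\log M(e^t)$, then $\psi^{-1}$ is Lipschitz on $\mathbb R$ with constant $1/2$.

**Lemma 6.1.** *For this function,*
$$|\log M^{-n_k}(a_k)-\log x_k|\le\eta_k\quad\text{and}\quad|\log M^{-n_k}(b_k)-\log y_k|\le\eta_k.\tag{6.3}$$
*The set $\Lambda$ contains every limit point of $(y_k)$. It is contained in $\bigcup_{j\in\mathbb Z}M^j(E')$, where $E'$ is the set of limit points of sequences $(u_k)$ with $u_k\in[x_k,y_k]$.*

*Proof.* With $p=P_{k-1}$, we deduce from (6.2) that
$$0\le\log M(r)-\log p(r)\le4r/a_k,\qquad\text{for } r\ge1.\tag{6.4}$$
Let $x\in\{x_k,y_k\}$ and $t_j=\log p^j(x)$. By (6.1) and (6.4), $|\psi(t_j)-t_{j+1}|\le\eta_k$ for $0\le j<n_k$. Hence
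$$|\psi^{-j}(t_j)-\psi^{-j-1}(t_{j+1})|\le2^{-j-1}\eta_k.$$
Summing over $j$ gives (6.3). Since $f(-b_k)=0$, every limit point of $(y_k)$ is in $\Lambda$.

Now suppose that $3b_{k-1}\le|z|\le a_k/16$. The factor $(z+b_j)/(1+b_j)$ has modulus at least $1$ for $j<k$, and at least $1-2|z|/b_j$ for $j\ge k$. By (6.2),
$$|f(z)|\ge2|z|^2(1-8|z|/a_k)\ge|z|^2>1.$$
So every point of $f^{-1}(\{0,1\})$ of modulus at least $3$ lies in one of the annuli $A(a_k/16,3b_k)$. For $z$ in the $k$th annulus, (6.3) and the Lipschitz property show that $M^{-n_k}(|z|)$ lies within $o(1)$ of $[x_k,y_k]$.

Any $R\in\Lambda$ is therefore the limit of a sequence $M^{j_i}(v_i)$, where $j_i\in\mathbb Z$ and $v_i\to v\in E'$. Near $v$, the functions $M^j$ tend uniformly to $\infty$ as $j\to+\infty$, and to $R_f$ as $j\to-\infty$. So $(j_i)$ is bounded, and $R=M^j(v)$ for some $j$. ∎

*Proof of Theorem 1.5.* Take $x_k=y_k\in E$, so that the set of limit points of $(x_k)$ is $E$. By Lemma 6.1 and invariance, $\Lambda=\bigcup_{j\in\mathbb Z}M^j(E)$. Since $M(1)=2$, the condition on the endpoints gives $\Lambda\cap[1,2]=E$.

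Here $m_k=1$ for all $k$. So, by (6.4),
$$M(r)\le e^4P_k(r)\le2e^4r^{k+2},\qquad\text{for } a_k\le r\le a_{k+1}.$$
As $(a_k)$ may grow as fast as we please, the statement about growth follows. ∎

*Proof of Theorem 1.6(b).* Take $y_k=T$ and $x_k=Se^{-3\eta_k}$, with $\eta_k$ small enough that $x_k\ge1$. By Lemma 6.1, $\Lambda\cap[1,2]\subset[S,T]$. In particular there is a gap, so $A_R$ is a spider's web.

Write $p=P_{k-1}$ and $d=d_k$, and let $0\le r\le b_k$. For $j\ge k$ we have $0\le(b_j-r)/(1+b_j)\le1-r/b_j$. With $\lambda=r/a_k$, it follows that
$$|f(-r)|\le p(r)(1-r/b_k)^{m_k}\le p(a_k)\max\{1,\lambda\}^de^{-\lambda}\le d^dp(a_k)\le M(d^da_k).$$
By the Lipschitz property, (6.1) and (6.3),
$$\log M^{-n_k}(d^da_k)\le\log x_k+2\eta_k<\log S.$$
So $|f|<M^{n_k+1}(S)$ on the segment $[-b_k,0]$. This segment is therefore disjoint from $A_{M^{n_k}(S)}$, and
$$-b_k\in H_{M^{n_k}(S)}=f^{n_k}(H_S).\tag{6.5}$$

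Suppose that $\overline{H_S}\cap A_T=\emptyset$. By Lemma 2.1, there is $T'<T$ such that $f^n(H_S)\subset B(0,M^n(T'))$ for large $n$. This contradicts (6.5), since $M^{-n_k}(b_k)\to T$. So there is a point of $\overline{H_S}\cap A_T$. By (2.4), it lies on every $L_R$ with $S\le R\le T$.

By part (a), $\Lambda\cap[1,2]=[S,T]$ and $L_S$ is not locally connected. Finally, $I=(M^{-1}(T),S)$ is a regular gap, and $M(I)=(T,M(S))$. By Theorem 1.1, the component $U=U_I$ satisfies $\partial_{\rm out}U=L_S$ and $\partial_{\rm int}f(U)=L_T$. ∎
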